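\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\asm}{\textnormal{ASM}}
\newcommand{\cat}{\operatorname{Cat}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\NC}[1]{\textnormal{NC}_{#1}}
\newcommand{\pistar}{\Pi_*}
\newcommand{\pistarn}{\Pi_*^{(n)}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\word}{\mathsf{w}}

\title{Connectivity patterns in loop percolation:\\ rationality and exact denominators for local events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Loop percolation, or the dense $O(1)$ loop model, induces a random noncrossing matching on the boundary of a half-plane or of a cylinder of circumference $2n$. We consider an arbitrary event determined by the arcs among $2k$ or $2k+1$ consecutive boundary points. We prove that on the cylinder its probability is an even polynomial in $n$ with integer coefficients divided by $2^{k^2}\prod_{j=1}^k(4n^2-(2j-1)^2)^{k+1-j}$, and that on the half-plane it is an integer multiple of $2^{-k(2k+1)}$. Both denominators are attained, for every $k$, by the event of $k$ nested arcs. This proves Romik's three rationality conjectures in a more general and optimal form, as well as a conjecture of Akyazi-Zavadski, Berestycki and Chhita on the exact denominator for nested arcs. The proof expresses every such probability as an integer combination of explicit Pfaffians of order at most $k+1$.
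\end{abstract}

\section{Introduction}

\subsection{Loop percolation and its connectivity pattern}

There are two ways of joining the midpoints of the sides of a unit square by a pair of disjoint quarter circles. The resulting tiles are called \textbf{plaquettes}. In \textbf{loop percolation}, each square of a lattice region receives one of the two plaquettes according to an independent fair coin. The curves so formed are the interfaces of critical bond percolation on $\Z^2$.

On a half-plane the curves are almost surely finite, so they pair up the boundary points, which we label by $\Z$. This random noncrossing matching is the \textbf{connectivity pattern} $\pistar$. On a semi-infinite cylinder of circumference $2n$ we obtain in the same way a random element $\pistarn$ of the set $\NC{n}$ of noncrossing perfect matchings of $[1,2n]=\{1,\ldots,2n\}$. Our notation follows Romik \cite{romik}. By the theorem of Cantini and Sportiello \cite{cs}, $\pistarn$ is also distributed as the link pattern of a uniformly random fully packed loop configuration of order $n$. The number of these configurations is
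$$\asm(n)=\prod_{j=0}^{n-1}\frac{(3j+1)!}{(n+j)!}.$$

\begin{defi}[Local events]
Let $m\ge1$. An \textbf{$m$-local event} is a condition on a matching that depends only on the set of its arcs having both endpoints in $[1,m]$. It makes sense for $\pistar$, and for $\pistarn$ whenever $2n\ge m$.
\end{defi}

For $\pi_0\in\NC{k}$, the \textbf{submatching event} that the restriction of the matching to $[1,2k]$ equals $\pi_0$ is $2k$-local. We write $B_k$ for the case in which $\pi_0$ consists of $k$ nested arcs. The event that a given finite set of pairs are all matched is called a \textbf{finite connectivity event}, and is local after a translation.

\subsection{The rationality phenomenon: background}

Numerical work of Mitra, Nienhuis, de Gier and Batchelor \cite{mitra}, and of Wilson and Zuber \cite{zuber}, suggested that probabilities of local events are rational functions of $n$. A typical formula is
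\begin{equation}\label{eq:59}
\prob(\pistarn\in B_2)=\frac{59n^6+299n^4+866n^2+576}{16(4n^2-1)^2(4n^2-9)}.
\end{equation}
Fonseca and Zinn-Justin \cite{fzj} proved a product formula for the probability that no two of $1,\ldots,m$ are matched, and expressed the probability of $B_k$ as a sum of determinants. Romik \cite[Theorem 1.13]{romik} expressed the probability of every submatching event as a coefficient of a polynomial in $n$ variables. Put
$$D_k(n)=\prod_{j=1}^k\big(4n^2-(2j-1)^2\big)^{k+1-j}.$$
Romik made three conjectures \cite[Conjectures 1.3, 1.12, 1.14]{romik}. The first is that submatching events have dyadic rational probabilities on the half-plane. The second is that on the cylinder, for $n\ge k$, their probabilities are even polynomials of degree $k(k+1)$ with dyadic coefficients, divided by $D_k(n)$. The third is a family of constant term identities of the same shape.\footnote{The denominator is printed in \cite{romik} with $j^2$ in place of $(2j-1)^2$. This is a misprint, since the case $k=2$ proved there has poles at $n=\pm3/2$. Likewise, the degree bound in Conjecture 1.14 is to be read as a degree in $n^2$.} He also suggested that rationality extends to finite connectivity events, which his formula does not cover.

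Akyazi-Zavadski, Berestycki and Chhita \cite{abc} recently proved that $\prob(\pistarn\in B_k)$ is a rational function of $n$ for $n>k$, and hence that $\prob(\pistar\in B_k)$ is rational. Their proof gives a Pfaffian formula, based on \cite{fzj} and on work of Ayyer and Chhita \cite{ac} on totally symmetric self-complementary plane partitions (TSSCPPs). They conjectured that their rational function remains correct at $n=k$, and that the denominator of $\prob(\pistar\in B_k)$ is exactly $2^{2k^2+k}$ \cite[Conjectures 1.3, 1.4]{abc}. They also report \cite[Remark 1.5]{abc} that Romik has obtained a solution of his rationality conjectures, to appear in forthcoming work. We have not seen that work, and claim no priority for those conjectures in their original form. The results below go beyond them by treating all local events and by determining the optimal denominators.

\subsection{Loop percolation on a cylinder: new results}

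The following is our main result.

\begin{thm}[Rationality for local events]\label{thm:main}
Let $E$ be an $m$-local event and let $k=\lfloor m/2\rfloor$. There is a polynomial $Q_E\in\Z[x]$ of degree at most $k(k+1)/2$ such that
\begin{equation}\label{eq:main}
\prob(\pistarn\in E)=\frac{Q_E(n^2)}{2^{k^2}D_k(n)}\qquad\text{for all }n\ge m/2.
\end{equation}
\end{thm}

No factor of this denominator can be removed.

\begin{thm}[Exact denominator for nested arcs]\label{thm:sharp}
For every $k\ge1$, the polynomial $Q_{B_k}$ has degree $k(k+1)/2$ and odd leading coefficient, and $Q_{B_k}(n^2)$ has no root in common with $D_k(n)$.
\end{thm}

Both theorems rest on an explicit formula whose size does not depend on $n$. For integers $s,j,n\ge0$ define
\begin{gather}
g_s=\frac{(s+1)(s+3)\cdots(3s-1)}{2^s\,s!},\qquad
\nu_s(n)=\prod_{i=1}^n\frac{2i-1-s}{2i-1+s},\label{eq:gnu}\\
\gamma_{s,j}=(-1)^{j+1}g_s\,[v^{j+1}]\,\frac{v^s(1-v/2)}{(1+v)^{(3s+1)/2}}.\label{eq:gamma}
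\end{gather}
Here $g_0=1$, and square brackets denote extraction of a coefficient. Note that $\gamma_{s,j}=0$ for $s>j+1$. For a finite set $I$ of nonnegative integers, let $I^\circ$ be whichever of $I\cup\{0\}$ and $I\setminus\{0\}$ has even size.

\begin{thm}[Explicit formula for local event probabilities]\label{thm:pfaffian}
With $E,m,k$ as above, there are integers $c_J$, independent of $n$ and computed by the algorithm in Appendix~A, such that
$$\prob(\pistarn\in E)=\sum_{J\subseteq\{1,3,\ldots,2k-1\}}c_J\,\Pf\big(R_{ij}(n)\big)_{i,j\in J^\circ}\qquad(n\ge m/2),$$
where
\begin{equation}\label{eq:R}
R_{ij}(n)=\sum_{s,t\ge0,\ s\ne t}\frac{t-s}{t+s}\big(\nu_s(n)\nu_t(n)-1\big)\gamma_{s,i}\gamma_{t,j}.
\end{equation}
\end{thm}

We also obtain the constant term identities. Denote
$$\Omega_n(\mathbf u)=\prod_{1\le i<j\le n}(u_j-u_i)(1+u_j+u_iu_j).$$

\begin{thm}[Constant term identities]\label{thm:ct}
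Let $k\ge0$ and $c_1,\ldots,c_{k+1}\in[0,2k]$. There is a polynomial $Q\in\Z[x]$ of degree at most $k(k+1)/2$ such that for all $n\ge k+1$,
$$\Bigg[\prod_{j=1}^{k+1}u_j^{c_j}\prod_{j=k+2}^nu_j^{2j-2}\Bigg]\Bigg(\Omega_n(\mathbf u)\prod_{j=k+2}^n(1+u_j)\Bigg)=\asm(n)\frac{Q(n^2)}{2^{k^2}D_k(n)}.$$
\end{thm}

Conjecture 1.14 of \cite{romik} concerns the case $0=c_1<\cdots<c_{k+1}$ with $c_{j+1}\le2j-1$, and it is asked there whether these restrictions are needed for rationality. They are not. Any fixed choice of exponents for the first few variables reduces to Theorem~\ref{thm:ct} on increasing $k$ and expanding finitely many of the factors $1+u_j$.

\subsection{Consequences for loop percolation on a half-plane}

\begin{cor}\label{cor:half}
If $E$ is $m$-local and $k=\lfloor m/2\rfloor$, then $2^{k(2k+1)}\prob(\pistar\in E)$ is an integer. For $E=B_k$ this integer is odd.
\end{cor}

\begin{proof}
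By \cite[Lemma 1.17]{romik}, $\prob(\pistarn\in E)\to\prob(\pistar\in E)$ for finite connectivity events. By inclusion-exclusion the same holds for local events. Since $D_k(n)\sim(2n)^{k(k+1)}$, the number in question is the coefficient of $x^{k(k+1)/2}$ in $Q_E$.
\end{proof}

A submatching event has positive probability on the half-plane. Indeed, up to a shift, a row of plaquettes can act as any Temperley--Lieb operator $e_j$ \cite[Appendix B]{romik}. A suitable product of $e_1,\ldots,e_{2k-1}$ creates $\pi_0$ on $[1,2k]$ whatever the initial matching, and the $k$ paths involved use only finitely many plaquettes. Thus $Q_E$ has degree exactly $k(k+1)/2$ for these events. With this remark, our results contain the three conjectures of \cite{romik} and the two conjectures of \cite{abc} recalled above.

In Section~\ref{sec:local} we start from a formula of Zinn-Justin and Di Francesco and reduce all local probabilities to sums of maximal minors of the TSSCPP path matrix with a few rows deleted. The main new device is a sum over all weakly increasing index sequences, which replaces the product-type sums of \cite{romik,zjdf}. Section~\ref{sec:eval} evaluates the sums of minors, and Section~\ref{sec:proofs} proves the theorems.

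\section{Local events and sums of minors}\label{sec:local}

\subsection{Background}

We use words in noncommuting letters $f_1,f_2,\ldots$, and call $a$ the index of $f_a$. Define a linear functional $\phi_n$ by
$$\phi_n(f_{a_1}\cdots f_{a_n})=[u_1^{a_1-1}\cdots u_n^{a_n-1}]\,\Omega_n(\mathbf u),$$
with $\phi_n=0$ on words of other lengths. Since $\Omega_n$ has degree $2n-2$ in each variable, $\phi_n$ vanishes unless all indices lie in $[1,2n-1]$. It can therefore be applied to infinite sums of words.

Call a word \textbf{ordered} if its indices weakly increase. Let $\chi(p)=0,1,-1$ for $p\equiv0,1,2\pmod 3$ respectively. For $\sigma\in\NC{n}$ and an ordered word of length $n$, put
\begin{equation}\label{eq:C}
C_\sigma(f_{a_1}\cdots f_{a_n})=\prod_{j<j'=\sigma(j)}\chi\Big(\#\{i:j\le a_i<j'\}-\frac{j'-j-1}{2}\Big).
\end{equation}
Put $C_\sigma=0$ on ordered words of other lengths, and extend linearly. Inside $C_\sigma$ we identify ordered words with commutative monomials, and we also allow the index $0$. The left endpoint of an arc is an \textbf{opener}, and an arc $(j,j+1)$ is a \textbf{little arc}.

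The next theorem is all that we need from the theory of the quantum Knizhnik--Zamolodchikov equation.

\begin{thm}[Zinn-Justin--Di Francesco]\label{thm:qkz}
For every ordered word $\word$ of length $n$ with indices in $[1,2n-1]$,
\begin{equation}\label{eq:qkz}
\phi_n(\word)=\asm(n)\sum_{\sigma\in\NC{n}}C_\sigma(\word)\,\prob(\pistarn=\sigma).
\end{equation}
\end{thm}

\begin{proof}
See \cite[Section 3 and Appendix A]{zjdf}, and \cite{dfzj} for the normalization. The accounts in \cite{fzj,romik} restrict attention to $a_j\le2j-1$, but \cite{zjdf} allows all weakly increasing sequences.
\end{proof}

\begin{lem}\label{lem:C}
Let $\sigma\in\NC{n}$.
\begin{enumerate}
\item If $C_\sigma(\word)\ne0$, then all indices of $\word$ lie in $[1,2n-1]$, and for every $t$ the number of indices $\le t$ is at most the number of openers $\le t$.
\item Let $(j,j+1)$ be an arc of $\sigma$, and let $\hat\sigma\in\NC{n-1}$ be obtained by deleting it. If $A$ and $B$ are monomials with indices $<j$ and $>j$ respectively, then
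\begin{equation}\label{eq:delete}
C_\sigma(Af_j^pB)=\chi(p)\,C_{\hat\sigma}(Af_{j-1}^{p-1}B'),
\end{equation}
where $B'$ is $B$ with all indices lowered by $2$, and the right side is $0$ for $p=0$.
\item $C_\sigma$ vanishes on every monomial divisible by the cube of a letter.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $C_\sigma(\word)\neq0$. We show, working outwards, that every argument of $\chi$ in \eqref{eq:C} is positive. Equivalently, $[j,j'-1]$ contains at least as many indices as $[j,j']$ contains arcs. If this holds for the arcs immediately inside $(j,j')$, then the argument for $(j,j')$ is nonnegative, and it is nonzero because $\chi(0)=0$. Now apply this to the outermost arcs among those opening after $t$. We find that $[t+1,2n-1]$ contains at least as many indices as openers, which gives part 1.

Part 2 is immediate from \eqref{eq:C}: the deleted arc contributes $\chi(p)$ and the other factors are unchanged. Part 3 follows by induction on $n$, the case $n=0$ being trivial. If the monomial on the left of \eqref{eq:delete} is divisible by a cube, then so is the one on the right, except possibly when $p=0$ or $p=3$. In those cases $\chi(p)=0$.
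\end{proof}

By part 1, \eqref{eq:qkz} holds for all ordered words.

\subsection{Expansions for local events}

For $m\ge0$ let
$$\Xi_m=(1-f_{m+1})^{-1}(1-f_{m+2})^{-1}\cdots$$
be the sum of all ordered words with indices $>m$, including the empty word.

\begin{lem}\label{lem:tail}
Let $\word$ be an ordered word with indices $\le m$. If $\hat\sigma$ is obtained from $\sigma$ by deleting a little arc $(j,j+1)$ with $j>m$, then $C_\sigma(\word\,\Xi_m)=C_{\hat\sigma}(\word\,\Xi_m)$. In particular, $C_\sigma(\Xi_0)=1$ for all $\sigma$.
\end{lem}

\begin{proof}
Under the rule \eqref{eq:delete}, the two factors $(1-f_j)^{-1}(1-f_{j+1})^{-1}$ become
$$\Big(\sum_{p\ge1}\chi(p)f_{j-1}^{p-1}\Big)\frac1{1-f_{j-1}}=\frac1{1-f_{j-1}^3}.$$
By Lemma~\ref{lem:C}(3) this may be replaced by $1$. The earlier factors are unchanged, and the later ones move down to fill the gap.
\end{proof}

For $2n\ge m$, the \textbf{$m$-pattern} of $\sigma\in\NC{n}$ is its set of openers in $[1,m]$. It determines, and is determined by, the arcs with both endpoints in $[1,m]$. It belongs to
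$$\mathcal P_m=\{\alpha\subseteq[1,m]:|\alpha\cap[1,t]|\ge t/2\text{ for all }t\le m\}.$$
For $\alpha\in\mathcal P_m$, let $f_\alpha$ be the ordered product of the $f_a$ with $a\in\alpha$, and let $\bar\alpha\in\NC{|\alpha|}$ be the matching whose set of openers is exactly $\alpha$. Define an integer matrix by
\begin{equation}\label{eq:M}
M_{\alpha\beta}=C_{\bar\beta}(f_\alpha\,\Xi_m)\qquad(\alpha,\beta\in\mathcal P_m).
\end{equation}

\begin{thm}\label{thm:words}
For each $m$-local event $E$ there is a finite integer combination $L_E$ of words with indices in $[1,m]$ such that
$$\asm(n)\,\prob(\pistarn\in E)=\phi_n(L_E\,\Xi_0)\qquad\text{for all }n\ge m/2.$$
\end{thm}

\begin{proof}
A matching $\sigma$ with $m$-pattern $\beta$ reduces to $\bar\beta$ by successive deletions of little arcs to the right of $m$. So $C_\sigma(f_\alpha\Xi_m)=M_{\alpha\beta}$ by Lemma~\ref{lem:tail}. By Lemma~\ref{lem:C}(1), $M_{\alpha\beta}=0$ unless $|\alpha\cap[1,t]|\le|\beta\cap[1,t]|$ for all $t\le m$. Comparing lengths gives $M_{\alpha\alpha}=C_{\bar\alpha}(f_\alpha)=1$. Thus $M$ is unitriangular, and $M^{-1}$ has integer entries.

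Regard $E$ as a subset of $\mathcal P_m$ and put $F_E=\sum_{\alpha\in E}\sum_{\beta}(M^{-1})_{\alpha\beta}f_\beta$. Then $C_\sigma(F_E\Xi_m)$ is the indicator of $\sigma\in E$, so \eqref{eq:qkz} gives $\phi_n(F_E\Xi_m)=\asm(n)\prob(\pistarn\in E)$. It remains to take
\begin{equation}\label{eq:LE}
L_E=F_E\,(1-f_m)(1-f_{m-1})\cdots(1-f_1),
\end{equation}
for which $L_E\,\Xi_0=F_E\,\Xi_m$.
\end{proof}

\subsection{Sums of minors}

For Laurent polynomials $p_1,\ldots,p_N$ in $y$, define the alternating multilinear form
$$S(p_1,\ldots,p_N)=\sum_{0\le c_1<\cdots<c_N}\det\big([y^{c_i}]p_j\big)_{i,j=1}^N,$$
with $S=1$ for $N=0$. Suppose that the $p_j$ are polynomials. The formula of Okada and Stembridge \cite{okada,stembridge} states that for even $N$,
\begin{equation}\label{eq:okada}
S(p_1,\ldots,p_N)=\Pf\big(S(p_i,p_j)\big)_{i,j=1}^N.
\end{equation}
For odd $N$ the same holds after the matrix is bordered antisymmetrically by a last column with entries $p_i(1)$. Note also that
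\begin{equation}\label{eq:S2}
S(p,q)=\sum_{d\in\Z}\operatorname{sgn}(d)\,[y^d]\,p(1/y)q(y).
\end{equation}

\begin{defi}
Let $v=v(y)=y+y^2$. For $I\subseteq[0,n-1]$, let $T_n(I)$ be the value of $S$ on the powers $v^j$, $j\in[0,n-1]\setminus I$, listed in increasing order. For all other finite sets $I$ of nonnegative integers put $T_n(I)=0$. We write $\Sigma I$ for the sum of the elements of $I$.
\end{defi}

The number $T_n(\emptyset)$ is the usual lattice path count of TSSCPPs. The link with $\Xi_0$ comes from the following identity. After the substitution $u_i\mapsto1/u_{N+1-i}$ it is Fischer's Littlewood-type identity \cite{fischer}. We include a short proof.

\begin{lem}[Fischer]\label{lem:fischer}
Let $\operatorname{AS}$ denote the signed sum over all permutations of $u_1,\ldots,u_N$, and let $Y_i=v(1/u_i)$. Then
$$\operatorname{AS}\Bigg(\frac{\prod_{i<j}(1+u_j+u_iu_j)}{\prod_{j}(1-u_1\cdots u_j)}\Bigg)=\prod_i\frac1{1-u_i}\prod_{i<j}\frac{u_i^2u_j^2(Y_j-Y_i)}{1-u_iu_j}.$$
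\end{lem}

\begin{proof}
Use induction on $N$, grouping the permutations by the variable $u_l$ placed last. Since $(1+u_l+u_iu_l)(1-u_iu_l)=u_l^2(Y_l-v(u_i))$, the inductive step amounts to
$$\sum_{l=1}^N(1-u_l)\prod_{i\ne l}\frac{Y_l-v(u_i)}{u_i^2(Y_l-Y_i)}=1-u_1\cdots u_N.$$
We have $Y_l-v(u_l)=u_l^2(1-u_l)Y_l(1+Y_l)$. Hence the $l$th summand is the residue at $t=Y_l$ of
$$\frac1{t(1+t)}\prod_{i=1}^N\frac{t-v(u_i)}{u_i^2(t-Y_i)}.$$
The other residues are $u_1\cdots u_N$ at $t=0$ and $-1$ at $t=-1$, and the sum of all residues is zero.
\end{proof}

\begin{lem}\label{lem:W}
Let $W$ be a Laurent polynomial. Then
$$\sum_{c_1\le\cdots\le c_N\le0}[u_1^{c_1}\cdots u_N^{c_N}]\Big(\Omega_N(\mathbf u)\prod_{j=1}^Nu_j^{2-2N}W(1/u_j)\Big)=S(W,Wv,\ldots,Wv^{N-1}).$$
\end{lem}

\begin{proof}
The left side is the constant term of the expression in parentheses multiplied by the power series $\prod_j(1-u_1\cdots u_j)^{-1}$. Averaging over permutations of the variables and using Lemma~\ref{lem:fischer} turns it into
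$$\frac1{N!}\CT\Bigg(\det\big(W(1/u_i)Y_i^{j-1}\big)\prod_i\frac1{1-u_i}\prod_{i<j}\frac{u_j-u_i}{1-u_iu_j}\Bigg).$$
By the formula for the sum of all Schur functions \cite[I.5, Example 4]{macdonald}, the factor following the determinant equals $\sum_{0\le c_1<\cdots<c_N}\det(u_i^{c_j})$. The result follows.
\end{proof}

\subsection{From words to sums of minors}

\begin{thm}\label{thm:gf}
For all $n\ge1$ and $r\ge0$,
\begin{multline}\label{eq:gf}
\sum_{a_1,\ldots,a_r\ge1}\phi_n(f_{a_1}\cdots f_{a_r}\Xi_0)\prod_{i=1}^rx_i^{a_i-1}\\
=\prod_{1\le i<j\le r}\frac{1+x_j+x_ix_j}{1+x_i+x_j}\sum_{|I|=r}(-1)^{\Sigma I-\binom r2}\,T_n(I)\det\big(v(x_i)^l\big)_{1\le i\le r,\ l\in I}.
\end{multline}
\end{thm}

\begin{proof}
Both sides vanish if $r>n$. Otherwise put $N=n-r$. The left side is the sum of the coefficients of $u_1^{c_1}\cdots u_N^{c_N}$, over $c_1\le\cdots\le c_N\le2n-2$, in
$$\Omega_n(\mathbf x,\mathbf u)=\Omega_r(\mathbf x)\,\Omega_N(\mathbf u)\prod_{j=1}^Nu_j^{2r}W(1/u_j),\qquad W(y)=\prod_{i=1}^r(1-x_iy)(1+x_i+y).$$
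By Lemma~\ref{lem:W} it equals $\Omega_r(\mathbf x)S(W,\ldots,Wv^{N-1})$.

By \eqref{eq:okada} and \eqref{eq:S2}, this value of $S$ depends on the polynomial $W$ only through $W(y)W(1/y)$ and $W(1)$. Neither changes if a factor $1-x_iy$ is replaced by $y-x_i$. We may therefore replace $W$ by
$$\widetilde W(y)=\prod_{i=1}^r(y-x_i)(1+x_i+y)=\prod_{i=1}^r\big(v(y)-v(x_i)\big).$$
Now $\prod_{i<j}(v(x_j)-v(x_i))\cdot\det\big(\widetilde W(y_i)v(y_i)^{j-1}\big)$ is the Vandermonde determinant of $v(x_1),\ldots,v(x_r),v(y_1),\ldots,v(y_N)$. Expand it along the first $r$ rows, and sum the coefficients of $y_1^{c_1}\cdots y_N^{c_N}$ over $c_1<\cdots<c_N$. This shows that $\prod_{i<j}(v(x_j)-v(x_i))\cdot S(\widetilde W,\ldots,\widetilde Wv^{N-1})$ is the sum over $I$ in \eqref{eq:gf}. Finally, $v(x_j)-v(x_i)=(x_j-x_i)(1+x_i+x_j)$.
\end{proof}

The case $r=0$, together with Lemma~\ref{lem:tail} and \eqref{eq:qkz}, recovers the known identity $T_n(\emptyset)=\asm(n)$. Denote
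$$\tau_n(I)=T_n(I)/T_n(\emptyset).$$

\begin{cor}\label{cor:tau}
For each $m$-local event $E$ there are integers $c_I$, independent of $n$, such that $\prob(\pistarn\in E)=\sum_{I\subseteq[0,m-1]}c_I\tau_n(I)$ for all $n\ge m/2$.
\end{cor}

\begin{proof}
In \eqref{eq:gf}, $T_n(I)$ is multiplied by a power series with integer coefficients that does not depend on $n$. If $I$ has an element $\ge m$, then every monomial of this series has an exponent $\ge m$. Now apply Theorem~\ref{thm:words}.
\end{proof}

\section{Evaluation of the sums of minors}\label{sec:eval}

Put $r_j(n)=\tau_n(\{j\})$. From now on $R_{ij}(n)$ denotes the antisymmetric array with $R_{ij}(n)=\tau_n(\{i,j\})$ for $0\le i<j$. Theorem~\ref{thm:R} will show that this agrees with \eqref{eq:R}. These quantities are boundary correlations of TSSCPPs. Closely related formulas and recurrences appear in \cite{ac,abc}, and we claim no novelty for Lemma~\ref{lem:pf} or for \eqref{eq:r}. What we need in addition are the expansion \eqref{eq:hexp} and the integrality result of Subsection~\ref{sec:int}.

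\subsection{Linear and Pfaffian relations}

For polynomials $p,q$ let $\langle p,q\rangle=\CT\big(\frac{1+y}{1-y}\,p(1/y)q(y)\big)$, where the fraction is expanded in powers of $y$. For polynomials $p,p_1,\ldots,p_N$ we have
\begin{equation}\label{eq:expand}
S(p,p_1,\ldots,p_N)=p(1)S(p_1,\ldots,p_N)-\sum_{j=1}^N(-1)^{j-1}\langle p,p_j\rangle S(p_1,\ldots,\widehat{p_j},\ldots,p_N).
\end{equation}
It suffices to check this for $p=y^a$ and $p_j=y^{c_j}$ with $c_1<\cdots<c_N$. Then $\langle p,p_j\rangle$ is $2$, $1$ or $0$ according as $c_j<a$, $c_j=a$ or $c_j>a$. Both sides are $0$ if $a$ is one of the $c_j$, and $(-1)^{\#\{j:c_j<a\}}$ otherwise.

Denote
$$K_{lj}=\langle v^l,v^j\rangle=[y^{2l-j}]\frac{(1+y)^{l+j+1}}{1-y},\qquad\varepsilon(j,I)=(-1)^{|[0,j-1]\setminus I|}.$$
The $K_{lj}$ are integers, with $K_{l,2l}=1$ and $K_{lj}=0$ for $j>2l$. Taking $p=v^l$ in \eqref{eq:expand} gives, for $0\le l<n$,
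\begin{equation}\label{eq:linear}
\sum_{j\notin I}\varepsilon(j,I)K_{lj}\,\tau_n(I\cup\{j\})=2^l\tau_n(I)-\mathbf 1_{\{l\in I\}}\,\varepsilon(l,I)\,\tau_n(I\setminus\{l\}).
\end{equation}
This also holds when $I\not\subseteq[0,n-1]$, since all terms then vanish.

\begin{lem}\label{lem:linear}
Let $n\ge1$.
\begin{enumerate}
\item $\tau_n(I)=\tau_n(I^\circ)$. In particular, $r_0(n)=1$ and $R_{0j}(n)=r_j(n)$ for $j\ge1$.
\item The numbers $r_j(n)$, $0\le j<n$, are the unique solution of the system $\sum_{j<n}(-1)^jK_{lj}r_j=2^l$, $0\le l<n$.
\item If $I\subseteq[0,m-1]$ and $2n\ge m$, then $\tau_n(I)$ is an integer combination, with coefficients independent of $n$, of the $\tau_n(J)$ with $J\subseteq[0,m-1]$ consisting of odd numbers.
\end{enumerate}
\end{lem}

\begin{proof}
Part 1 is the case $l=0$ of \eqref{eq:linear}. The system in part 2 is the case $I=\emptyset$. Combining it with the cases $I=\{i\}$ shows that the column space of $(K_{lj})_{l,j<n}$ contains every standard basis vector, so the solution is unique. For part 3, if $2l\notin I$ and $2l\le m-1$, then \eqref{eq:linear} expresses $\tau_n(I\cup\{2l\})$ through sets with a smaller value of $\sum_i2^i$, where $i$ runs over the set. Iterating removes all even elements.
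\end{proof}

\begin{lem}\label{lem:pf}
For $n\ge1$ and every $I$, we have $\tau_n(I)=\Pf(R_{ij}(n))_{i,j\in I^\circ}$. Moreover, for $n\ge0$,
\begin{equation}\label{eq:Rrec}
R_{ij}(n+1)-R_{ij}(n)=r_i(n)r_j(n+1)-r_i(n+1)r_j(n).
\end{equation}
\end{lem}

\begin{proof}
For the first claim we may assume that $|I|$ is even. We may also assume that $I\subseteq[0,n-1]$, as otherwise both sides vanish. Let $A$ be the matrix $(S(v^i,v^j))_{0\le i,j<n}$, bordered if $n$ is odd. By \eqref{eq:okada}, $T_n(I)=\Pf A^I$, where $A^I$ is $A$ with the rows and columns in $I$ deleted. The claim is then the Pfaffian form of Jacobi's complementary minor identity (see \cite{iw}),
$$\frac{\Pf A^I}{\Pf A}=\Pf\Big(\frac{\Pf A^{\{i,j\}}}{\Pf A}\Big)_{i<j,\ i,j\in I}.$$

For \eqref{eq:Rrec} assume $i<j$. If $j>n$, all terms vanish. If $i=0$ and $j\le n$, use Lemma~\ref{lem:linear}(1). In the remaining cases, mark values at $n+1$ by a prime. For $I\subseteq[0,n-1]$ we have $T_{n+1}(I\cup\{n\})=T_n(I)$, so $\tau_{n+1}(I\cup\{n\})=r'_n\tau_n(I)$ with $r'_n\ne0$. Thus $R'_{in}=r_ir'_n$, which is the case $j=n$. For $j<n$, the first claim applied to $\{0,i,j,n\}$ gives
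$$r'_nR_{ij}=r'_iR'_{jn}-r'_jR'_{in}+r'_nR'_{ij},$$
and we divide by $r'_n$.
\end{proof}

\subsection{One deleted row}

We now treat $v$ as a formal variable, and put
$$h_n(v)=1+\sum_{j=0}^{n-1}r_j(n)(-v)^{j+1},\qquad h(v)=\frac{1-v/2}{\sqrt{1+v}},\qquad z=\frac{v}{(1+v)^{3/2}}.$$
The choice of $z$ is suggested by Bailey's cubic transformation of a ${}_3F_2$ series \cite{bailey}, which we shall not need.

\begin{thm}\label{thm:r}
For $0\le j<n$,
\begin{equation}\label{eq:r}
r_j(n)=\frac{3j+2}{2}\cat(j)\prod_{i=1}^j\frac{n^2-i^2}{4n^2-i^2},
\end{equation}
where $\cat(j)=\frac1{j+1}\binom{2j}j$. For $n\ge0$,
\begin{equation}\label{eq:hexp}
h_n(v)=h(v)\sum_{s\ge0}g_s\,\nu_s(n)\,z^s.
\end{equation}
\end{thm}

\begin{proof}
Let $\tilde h_n$ be defined like $h_n$, using the right side of \eqref{eq:r}. We show first that $\tilde h_n$ satisfies \eqref{eq:hexp}, and then that $\tilde h_n=h_n$.

\textbf{Step 1.} We have $\tilde h_n=F_n-3vF_n'$, where $F_n=\sum_jb_j(n)v^j$ has coefficients $b_0(n)=1$,
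$$b_j(n)=\frac{(-1)^{j-1}}2\cat(j-1)\prod_{i=1}^{j-1}\frac{n^2-i^2}{4n^2-i^2}\qquad(1\le j\le n),$$
and $b_j(n)=0$ otherwise. We claim that
\begin{multline}\label{eq:b}
(2n+1+j)b_j(n+1)+(j-n-2)b_{j-1}(n+1)\\=(2n+1-j)b_j(n)-(n+j-1)b_{j-1}(n).
\end{multline}
This is immediate for $j\le1$ and for $j\ge n+2$. For $2\le j\le n+1$ use
$$\frac{b_j(n)}{b_{j-1}(n)}=-\frac{2(2j-3)(n+j-1)(n-j+1)}{j(2n+j-1)(2n-j+1)}.$$
The two sides of \eqref{eq:b} become $-3(j-1)/j$ times
$$\frac{(n-j+2)(2n+j)}{2n-j+3}\,b_{j-1}(n+1)\quad\text{and}\quad\frac{(n+j-1)(2n-j+2)}{2n+j-1}\,b_{j-1}(n).$$
These agree, as one sees by telescoping the product for $b_{j-1}(n+1)/b_{j-1}(n)$.

Let $\delta=z\frac{d}{dz}=\frac{v(1+v)}{1-v/2}\frac d{dv}$. For any series $F$,
$$\delta\frac{F}{\sqrt{1+v}}=\frac{v(1+v)F'-vF/2}{(1-v/2)\sqrt{1+v}},\qquad(1-3\delta)\frac F{\sqrt{1+v}}=\frac{F-3vF'}{h}.$$
By the first formula, \eqref{eq:b} says that the series $F_n/\sqrt{1+v}$ solve the recurrence
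$$(2n+1+\delta)G_{n+1}=(2n+1-\delta)G_n.$$
By the second, so do the series $G_n=\tilde h_n/h$. Hence $[z^s]G_n=\nu_s(n)[z^s]G_0$. To expand $G_0=1/h$, put $t=v/(1+v)$. Then $z=t\sqrt{1-t}$ and $dz/dt=h$, so
$$[z^s]G_0=\operatorname{Res}\frac{dt}{z^{s+1}}=[t^s](1-t)^{-(s+1)/2}=g_s.$$

\textbf{Step 2.} Substitute $v=y+y^2$, and let $q=(1-\tilde h_n)/v$ and $Y=v(1/y)$. By Lemma~\ref{lem:linear}(2), it suffices to prove that $\langle v^l,q\rangle=2^l$ for $l<n$. We have $2^l=\CT(Y^l/(1-y))$ and $2-v=(1-y)(2+y)$. Therefore
$$\langle v^l,q\rangle-2^l=\CT\Big(Y^l\,\frac{(1+y)q-1}{1-y}\Big)=\operatorname*{Res}_{y=0}\ Y^l\Big(1-\frac{2+y}{2\sqrt{1+y+y^2}}\,G_n\Big)\frac{dy}{y^2}.$$
Since $\nu_s(n)=0$ for odd $s<2n$, the part of $G_n$ that is odd in $z$ is $O(y^{2n+1})$. It contributes nothing to the residue, so we discard it. The change of variable $y\mapsto-y/(1+y)$ fixes $Y$ and $(2+y)/\sqrt{1+y+y^2}$, and changes the signs of $z$ and of $dy/y^2$. It thus changes the sign of the remaining differential form. As it also preserves residues at $0$, the residue vanishes.
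\end{proof}

\subsection{Several deleted rows}

\begin{thm}\label{thm:R}
The numbers $R_{ij}(n)$ are given by \eqref{eq:R} for all $i,j,n\ge0$.
\end{thm}

\begin{proof}
By \eqref{eq:hexp} and \eqref{eq:gamma}, $r_j(n)=\sum_s\gamma_{s,j}\nu_s(n)$ for all $j,n\ge0$. The relation $\nu_s(n+1)=\frac{2n+1-s}{2n+1+s}\nu_s(n)$ gives, for $s\ne t$,
$$\nu_s(n)\nu_t(n+1)-\nu_s(n+1)\nu_t(n)=\frac{t-s}{t+s}\big(\nu_s(n+1)\nu_t(n+1)-\nu_s(n)\nu_t(n)\big).$$
So the sum of the increments \eqref{eq:Rrec} telescopes, starting from $R_{ij}(0)=0$ and $\nu_s(0)=1$.
\end{proof}

As rational functions of $s$, the products in \eqref{eq:gnu} satisfy
\begin{equation}\label{eq:nuratio}
\frac{\nu_{s+2}(n)}{\nu_s(n)}=\frac{(s+1)^2}{(s+1)^2-4n^2}.
\end{equation}
Consequently
\begin{equation}\label{eq:nueven}
\nu_{2l}(n)=\frac{(-1)^l\,((2l-1)!!)^2}{d_l(n)},\qquad\text{where }\ d_l(n)=\prod_{i=1}^l\big(4n^2-(2i-1)^2\big).
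\end{equation}
Observe that $D_k=d_1d_2\cdots d_k$.

\begin{cor}\label{cor:multi}
Let $I\subseteq[0,m-1]$ and $k=\lfloor m/2\rfloor$. There is a polynomial in $k$ variables, with rational coefficients and of degree at most one in each variable, whose value at $(\nu_2(n),\nu_4(n),\ldots,\nu_{2k}(n))$ is $\tau_n(I)$ for all $n\ge m/2$.
\end{cor}

\begin{proof}
In the exterior algebra on $\theta_0,\ldots,\theta_{m-1}$, let $\eta_s=\sum_{j<m}\gamma_{s,j}\theta_j$. This vanishes for $s>m$. By Lemma~\ref{lem:pf} and Theorem~\ref{thm:R}, $\tau_n(I)$ is the coefficient of the ordered product $\prod_{i\in I^\circ}\theta_i$ in
\begin{equation}\label{eq:exp}
\exp\Big(\sum_{i<j}R_{ij}\theta_i\theta_j\Big)=\exp\Big(\sum_{0\le s<t\le m}\frac{t-s}{t+s}(\nu_s\nu_t-1)\,\eta_s\eta_t\Big).
\end{equation}
Here $\nu_0=1$, and $\nu_s=0$ for odd $s\le m$ because $m\le2n$. Every occurrence of $\nu_s$ is accompanied by $\eta_s$, and $\eta_s^2=0$.
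\end{proof}

\subsection{Integrality}\label{sec:int}

Formula \eqref{eq:R} has the denominators $t+s$, and its terms contain higher powers of $2$ than Theorem~\ref{thm:main} allows. We control the cancellations by an identity of Christoffel--Darboux type. Denote
$$X(v)=\frac4{z^2}=\frac{4(1+v)^3}{v^2},\qquad\kappa_n=\frac{3(9n^2-1)}{4n^2-1},\qquad\lambda_n=2n\kappa_n-(2n+2)\kappa_{n+1}.$$

\begin{lem}\label{lem:five}
For $n\ge2$,
\begin{equation}\label{eq:five}
X\cdot(h_{n-1}-h_{n+1})=\kappa_{n+1}h_{n+2}+\lambda_nh_{n+1}-\lambda_{n-1}h_{n-1}-\kappa_{n-1}h_{n-2}.
\end{equation}
\end{lem}

\begin{proof}
We first show that for $n\ge1$,
\begin{equation}\label{eq:four}
X\cdot(h_n-h_{n+1})=\kappa_{n+1}h_{n+2}+(\lambda_n-\kappa_n)h_{n+1}+(\kappa_{n+1}-\lambda_n)h_n-\kappa_nh_{n-1}.
\end{equation}
Divide by $h$ and expand in $z$ using \eqref{eq:hexp}. There are no negative powers, since $\nu_0=1$ and $\nu_1(n)=\nu_1(n+1)=0$. Since
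$$\frac{g_{s+2}}{g_s}=\frac{3(3s+1)(3s+5)}{4(s+1)(s+2)},$$
the coefficients of $z^s$ on the two sides, divided by $g_s$, are rational functions of $s$ without poles for $s\ge0$. It suffices to compare them for generic $s$. Put $t=s+1$, divide by $\nu_s(n)$ using \eqref{eq:nuratio}, and multiply by $(2n-t)(2n+t)(2n+2+t)$. The required identity becomes
\begin{align*}
-6t(9t^2-4)={}&\kappa_{n+1}(2n-t)(2n+2-t)(2n+4-t)\\
&+(\lambda_n-\kappa_n)(2n-t)(2n+2-t)(2n+2+t)\\
&+(\kappa_{n+1}-\lambda_n)(2n-t)(2n+t)(2n+2+t)\\
&-\kappa_n(2n-2+t)(2n+t)(2n+2+t).
\end{align*}
Both sides are cubic in $t$, and they agree at the four points $t=\pm2n,\pm(2n+2)$. This proves \eqref{eq:four}.

Now add the cases $n-1$ and $n$ of \eqref{eq:four}. The coefficient of $h_n$ on the right is $(2n-3)\kappa_{n-1}-4n\kappa_n+(2n+3)\kappa_{n+1}$. It vanishes, as one sees from $\kappa_n=\frac{27}4+\frac{15}{4(4n^2-1)}$. The remaining terms give \eqref{eq:five}.
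\end{proof}

Let $\OO$ be the ring of sequences that agree, for all large $n$, with a quotient $A(n)/B(n)$, where $A\in\Z[n]$ and $B$ is a product of factors $2n+t$ with $t$ an odd integer. This ring is closed under shifts of $n$, and it contains $\kappa_n$ and $\lambda_n$.

\begin{thm}\label{thm:int}
For every $I$, the sequence $2^{\Sigma I}\tau_n(I)$ belongs to $\OO$.
\end{thm}

\begin{proof}
In \eqref{eq:r}, each factor $4n^2-i^2$ with $i$ even is $4$ times a factor of the numerator. Also, $(3j+2)/2$ is an integer when $j$ is even. Hence $2^jr_j\in\OO$. By Lemma~\ref{lem:pf} it remains to prove that $\widetilde R_{ij}=2^{i+j}R_{ij}$ belongs to $\OO$ for all $i,j\ge0$.

Define
\begin{align*}
H_n(v,w)&=\sum_{p=0}^{n-1}\big(h_p(v)h_{p+1}(w)-h_{p+1}(v)h_p(w)\big),\\
U_n(v,w)&=X(v)\big(H_n(v,w)-h_{n-1}(v)h_n(w)\big)-\kappa_{n-1}h_{n-2}(v)h_n(w)\\
&\qquad-\kappa_nh_{n-1}(v)h_{n+1}(w)-\lambda_{n-1}h_{n-1}(v)h_n(w)\qquad(n\ge2).
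\end{align*}
By \eqref{eq:five},
\begin{align*}
U_{n+1}-U_n={}&\kappa_{n+1}\big(h_{n+2}(v)h_n(w)-h_n(v)h_{n+2}(w)\big)\\
&+\lambda_n\big(h_{n+1}(v)h_n(w)-h_n(v)h_{n+1}(w)\big).
\end{align*}
So $U_n-U_2$ is antisymmetric in $v$ and $w$.

For $i,j\ge0$ let $U_{ij}(n)$ be the coefficient of $(-v)^{i+1}(-w)^{j+1}$ in $U_n$. Set $r_{-1}=1$ and $R_{-1,j}=r_j$. By \eqref{eq:Rrec} the corresponding coefficients of $H_n$ are the $R_{ij}(n)$, including for $i=-1$. Thus
\begin{align*}
U_{ij}(n)={}&4\sum_{d=0}^3(-1)^d\binom3d\big(R_{i+2-d,j}(n)-r_{i+2-d}(n-1)r_j(n)\big)\\
&-\kappa_{n-1}r_i(n-2)r_j(n)-\kappa_nr_i(n-1)r_j(n+1)-\lambda_{n-1}r_i(n-1)r_j(n).
\end{align*}
The number $2^{i+j}U_{ij}(2)$ is an integer. This follows term by term from $\kappa_1=8$, $\kappa_2=7$, $\lambda_1=-12$, $R_{01}(2)=\frac12$ and
$$h_0=1,\quad h_1=1-v,\quad h_2=1-v+\tfrac12v^2,\quad h_3=1-v+\tfrac47v^2-\tfrac27v^3.$$

We now use induction on the sum of the two indices of $\widetilde R$. Entries with an index $0$ belong to $\OO$, because $R_{0j}=r_j$ for $j\ge1$. Suppose that all entries with index sum less than $\ell$ belong to $\OO$, and let $i+j+2=\ell$. The formula above gives $2^{i+j}U_{ij}\equiv\widetilde R_{i+2,j}$ modulo the additive group $\OO$. The antisymmetry of $U_n-U_2$ therefore gives
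$$\widetilde R_{i+2,j}\equiv\widetilde R_{i,j+2},\qquad\text{and}\qquad\widetilde R_{i+2,i}\equiv0\ \text{ if }i=j.$$
Consider any entry with index sum $\ell$. If one of its indices is even, the first congruence moves that index to $0$. If both are odd, it moves them until they differ by $0$ or $2$. In every case the entry belongs to $\OO$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorems~\ref{thm:main} and \ref{thm:pfaffian}}

By Corollary~\ref{cor:tau} and Lemma~\ref{lem:linear}(3), there are integers $c_J$ such that
$$\prob(\pistarn\in E)=\sum_{J\subseteq\{1,3,\ldots,2k-1\}}c_J\,\tau_n(J)\qquad(n\ge m/2).$$
Together with Lemma~\ref{lem:pf} and Theorem~\ref{thm:R}, this is Theorem~\ref{thm:pfaffian}.

By Corollary~\ref{cor:multi} and \eqref{eq:nueven}, $2^{k^2}D_k(n)\prob(\pistarn\in E)$ agrees for all $n\ge m/2$ with a fixed rational combination of the products $\prod_{l\in L}d_l(n)$, $L\subseteq[1,k]$. It therefore has the form $Q_E(n^2)$, where $Q_E$ has rational coefficients and degree at most $k(k+1)/2$.

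Every $J$ in the sum has $\Sigma J\le k^2$. By Theorem~\ref{thm:int}, $Q_E(n^2)=A(n)/B(n)$, where $A\in\Z[n]$ and $B$ is a product of primitive polynomials. Gauss's lemma now gives $Q_E\in\Z[x]$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $m=2k$ and $d=k(k+1)/2$. We may assume that $n\ge2k$, and we put $N=n-k$. The plan is to evaluate $Q_{B_k}$ at $1/4$.

\textbf{Step 1: a sum of minors.} The event $B_k$ corresponds to the pattern $\alpha=[1,k]$. Suppose that $M_{\alpha\beta}\ne0$. Then $\beta\supseteq\alpha$ by triangularity. The largest element $j$ of $\beta$ opens a little arc of $\bar\beta$, so $f_j$ occurs in some word of $f_\alpha\Xi_{2k}$. Hence $j\le k$ and $\beta=\alpha$. It follows that
$$\asm(n)\prob(\pistarn\in B_k)=\phi_n(f_1\cdots f_k\,\Xi_{2k}).$$
Extract the coefficient of $u_1^0u_2^1\cdots u_k^{k-1}$ from $\Omega_n$, one variable at a time. After renumbering the remaining variables, this leaves $\Omega_N\prod_ju_j^k(1+u_j)^k$. So we need the sum of the coefficients of $\Omega_N\prod_j(1+1/u_j)^k$ over exponents $0\le c_1\le\cdots\le c_N$. The substitution $u_j\mapsto1/u_{N+1-j}$ takes $\Omega_N$ to $\Omega_N\prod_ju_j^{2-2N}$. Thus Lemma~\ref{lem:W} applies with $W=(1+1/y)^k=y^{-2k}v^k$, and
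\begin{align}
\asm(n)\prob(\pistarn\in B_k)&=S(y^{-2k}v^k,\ldots,y^{-2k}v^{n-1})\notag\\
&=S(1,y,\ldots,y^{2k-1},v^k,\ldots,v^{n-1})\notag\\
&=\pm S(y,y^3,\ldots,y^{2k-1},v^0,v^1,\ldots,v^{n-1}).\label{eq:nested}
\end{align}
The first line is the lattice path formula of \cite{fzj}. The last line uses the fact that $v^j$ is monic of degree $2j$.

Apply \eqref{eq:expand} successively with $p=y,y^3,\ldots,y^{2k-1}$. The pairing $\langle y^a,\cdot\rangle$ vanishes on $y^j$ and on $v^j$ for $j>a$, and equals $1$ on $v^a$. So the step with $p=y^a$ deletes either nothing or one power $v^j$ with $j\le a$. With $J=\{1,3,\ldots,2k-1\}$ we obtain
\begin{equation}\label{eq:top}
\prob(\pistarn\in B_k)=\pm\tau_n(J)+\sum_{I\subseteq[0,2k-1],\ \Sigma I<k^2}c_I\,\tau_n(I),
\end{equation}
where the sign and the $c_I$ do not depend on $n$.

\textbf{Step 2: the coefficient of $\nu_2\nu_4\cdots\nu_{2k}$.} In \eqref{eq:exp} this coefficient is a multiple of $\eta_2\eta_4\cdots\eta_{2k}$. By \eqref{eq:gamma}, $\eta_{2l}$ equals $g_{2l}\theta_{2l-1}$ plus terms with larger indices, and $\eta_0$ equals $\theta_0$ plus terms with larger indices. Hence the sets with $\Sigma I<k^2$ contribute nothing. For $\tau_n(J)$, the factors $\eta_2,\ldots,\eta_{2k}$ must be paired among themselves, together with $\eta_0$ if $k$ is odd. Schur's identity $\Pf\big(\frac{x_j-x_i}{x_j+x_i}\big)=\prod_{i<j}\frac{x_j-x_i}{x_j+x_i}$ (see \cite{stembridge}) shows that the coefficient of $\nu_2\cdots\nu_{2k}$ in \eqref{eq:top} is
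$$\pm\prod_{l=1}^kg_{2l}\prod_{1\le i<l\le k}\frac{l-i}{l+i}=\pm\prod_{l=1}^k\frac{2\,(l!)^2}{(2l)!}\,g_{2l}.$$

\textbf{Step 3: evaluation.} Multiply the rational function \eqref{eq:top} by $2^{k^2}D_k(n)$ and set $n=1/2$. Every $d_l$ vanishes there, so by \eqref{eq:nueven} only the term from Step 2 survives. Since $k^2+2d=\sum_{l=1}^k(4l-1)$, we get
\begin{equation}\label{eq:quarter}
4^dQ_{B_k}(1/4)=\pm\prod_{l=1}^k\frac{2^{4l}(l!)^2\,((2l-1)!!)^2}{(2l)!}\,g_{2l}=\pm\prod_{l=1}^k(2l+1)(2l+3)\cdots(6l-1).
\end{equation}
This is an odd integer. For every integer $j$, the number $4^dQ_{B_k}(j^2/4)$ is congruent modulo $4$ to the coefficient of $x^d$ in $Q_{B_k}$. That coefficient is therefore odd. It follows in turn that $Q_{B_k}(j^2/4)\ne0$ for all $j$. \qed

\begin{example}
For $k=2$, the expansion of \eqref{eq:nested} reads
$$\prob(\pistarn\in B_2)=-1+3r_1-4r_2+r_3+4R_{12}-R_{13}.$$
By \eqref{eq:r} and \eqref{eq:R}, the limits of $r_1,r_2,r_3,R_{12},R_{13}$ are $\frac58,\frac12,\frac{55}{128},\frac14,\frac{253}{1024}$. This gives $\prob(\pistar\in B_2)=\frac{59}{1024}$, in agreement with \eqref{eq:59}. For the numerator in \eqref{eq:59}, identity \eqref{eq:quarter} reads
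$$59+4\cdot299+16\cdot866+64\cdot576=51975=(3\cdot5)(5\cdot7\cdot9\cdot11).$$
\end{example}

\subsection{Proof of Theorem~\ref{thm:ct}}

The coefficient in question is $\phi_n(\word\,\Theta_n)$, where
$$\word=f_{c_1+1}\cdots f_{c_{k+1}+1},\qquad\Theta_n=(f_{2k+2}+f_{2k+3})\cdots(f_{2n-2}+f_{2n-1}).$$
The polynomial $(1+u_i+u_iu_{i+1})\Omega_n$ is antisymmetric in $u_i$ and $u_{i+1}$. With the convention $f_0=0$, it follows that $\phi_n$ vanishes on every product containing a factor
$$f_af_b+f_bf_a+f_{a-1}f_b+f_{b-1}f_a+f_{a-1}f_{b-1}+f_{b-1}f_{a-1}.$$
So adjacent letters anticommute, modulo words with a smaller sum of indices. By induction on that sum, $\word$ can be replaced by an integer combination, independent of $n$, of ordered words of length $k+1$ with indices in $[1,2k+1]$. We may thus assume that $\word$ is ordered.

Let $\sigma\in\NC{n}$ have a little arc $(j,j+1)$ with $j\ge2k+2$. The letter $f_j$ occurs in exactly one factor of $\Theta_n$. As in \cite{romik,zjdf}, the rule \eqref{eq:delete} removes that factor and moves the later ones down, so that $C_\sigma(\word\Theta_n)=C_{\hat\sigma}(\word\Theta_{n-1})$. Hence $C_\sigma(\word\Theta_n)$ is an integer that depends only on the $(2k+1)$-pattern of $\sigma$, and not on $n$. By \eqref{eq:qkz}, $\phi_n(\word\Theta_n)/\asm(n)$ is then a fixed integer combination of probabilities of $(2k+1)$-local events. Theorem~\ref{thm:main} completes the proof. \qed

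\section*{Appendix A. Summary of the algorithm}

The integers $c_J$ of Theorem~\ref{thm:pfaffian} and the polynomial $Q_E$ are computed from an $m$-local event $E$ as follows.

\medskip\noindent\textbf{Step 1.} Compute the unitriangular matrix \eqref{eq:M} from \eqref{eq:C}, invert it, and form $L_E$ by \eqref{eq:LE}.

\smallskip\noindent\textbf{Step 2.} For each word of $L_E$, extract the corresponding coefficient of \eqref{eq:gf}. This gives a combination of the $\tau_n(I)$ with $I\subseteq[0,m-1]$.

\smallskip\noindent\textbf{Step 3.} Remove the even elements of the sets $I$ by means of \eqref{eq:linear}. The resulting coefficients are the $c_J$.

\smallskip\noindent\textbf{Step 4.} Evaluate the Pfaffians using \eqref{eq:R}, with $\nu_s=0$ for odd $s$ and $\nu_{2l}$ given by \eqref{eq:nueven}. For the half-plane, set $\nu_s=0$ for all $s\ge1$.

\end{document}
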